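\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ds}{\,d\sigma_\phi}

\title[STABLE HYPERSURFACES IN ANTI-GAUSSIAN SPACE]
{STABLE HYPERSURFACES IN ANTI-GAUSSIAN SPACE:\\ A PROOF BY ROTATIONAL JACOBI FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Xia showed that closed, connected, stable hypersurfaces of constant
weighted mean curvature in $\bigl(\R^{m+1},\bar g_{\Euc},e^{|x|^2/4}dx\bigr)$,
$m\ge2$, are spheres about the origin, and that local minimizers of the
isoperimetric problem are balls about the origin. We give a simpler proof,
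which needs no algebraic inequality for the second fundamental form. The test
functions are built from the Jacobi fields of rotations, and the curvature
cancels from their total second variation.
\end{abstract}

\maketitle

\section{Introduction}

A density $e^{-\phi}$ on $\R^{m+1}$ assigns to a set $E$ of locally finite
perimeter a weighted volume and a weighted perimeter,
\[
V_\phi(E)=\int_Ee^{-\phi}\,dx,
\qquad
P_\phi(E)=\int_{\partial^*E}e^{-\phi}\,d\mathcal H^m .
\]
The isoperimetric problem is to minimize $P_\phi$ with $V_\phi$ fixed. For the
Gaussian density $e^{-|x|^2/4}$ it is solved by half-spaces, a theorem of
Sudakov--Tsirel'son \cite{ST} and Borell \cite{Borell}. In the anti-Gaussian
space
\[
\bigl(\R^{m+1},\bar g_{\Euc},e^{|x|^2/4}\,dx\bigr)
\]
it is solved by balls about the origin. This is due to
Rosales--Ca\~nete--Bayle--Morgan \cite{RCBM}, and Chambers \cite{Chambers}
extended it to radial log-convex densities.

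One can also try to classify the stable critical points. The closed ones in
Euclidean space are round spheres, by Barbosa--do Carmo \cite{BdC}, and the
complete ones in Gaussian space are hyperplanes, by McGonagle--Ross \cite{MR}.
In the anti-Gaussian space the critical points solve
\[
H+\frac12\langle x,\nu\rangle=\lambda,\qquad\lambda\in\R,
\]
and are known as $\lambda$-self-expanders \cite{AC}. Closed embedded solutions
are spheres about the origin, by Bai--Xia \cite{BXAlex} and Johne--Silini
\cite{JS}, but there are other immersed ones \cite{Qi}.

Bai and Xia \cite{BX} classified the closed stable solutions and the local
minimizers. Here a set $E$ with $0<V_\phi(E)<\infty$ and $P_\phi(E)<\infty$ is a
\emph{local minimizer} if there is $\delta>0$ such that
$P_\phi(E)\le P_\phi(E')$ whenever $V_\phi(E')=V_\phi(E)$ and
$V_\phi(E\triangle E')<\delta$. This paper gives a simpler proof of their
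theorem.

\begin{theorem}[Bai--Xia \cite{BX}]\label{thm:main}
Let $m\ge2$, and let $\Sigma^m$ be a smooth, closed, connected, two-sided
immersed hypersurface of the anti-Gaussian space with constant weighted mean
curvature. If $\Sigma$ is stable under weighted-volume-preserving variations,
then it is a round sphere centered at the origin. Moreover, every local
minimizer is, up to a null set, a ball centered at the origin.
\end{theorem}

The proof in \cite{BX} tests stability with the integrand of the weighted
Minkowski formula. The resulting second variation contains the second
fundamental form $A$, and the key step there is a pointwise algebraic
inequality that determines its sign.

We use instead the components of
\[
T=|x|^2\nu-\langle x,\nu\rangle x .
\]
For these no inequality is needed, because the index form $Q$, summed over the
components, is exactly
\[
Q(T,T)=-(m-2)\int_\Sigma|x^\top|^2\ds .
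\]
The apparent obstacle is that $T$ need not have mean zero. However, stability
also gives $Q\ge0$ on functions orthogonal to $|A|^2$, and our main observation
is that $T$ always has this property. Indeed,
$T_j=\sum_ix_i(x_i\nu_j-x_j\nu_i)$. The functions $x_i\nu_j-x_j\nu_i$ come from
rotations, so they lie in the kernel of the Jacobi operator, while the
functions $|A|^2x_i$ lie in its range. Hence $x^\top=0$ if $m\ge3$, and
subtracting a multiple of $\nu$ from $T$ covers $m=2$ as well.

For local minimizers we rely, as \cite{BX} does, on the standard regularity
theory and on the cutoff method of Sternberg--Zumbrun \cite{SZ}; see also
\cite{Rosales}. The density estimates at infinity and the constancy theorem
used in \cite{BX} are not needed. In particular, boundedness follows directly
from the first variation.

Several ingredients have precedents. McGonagle--Ross \cite{MR} combined the
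constant function with the orthogonality of $\nu$ to $|A|^2$ in Gaussian space,
and Proposition \ref{prop:stability} adapts their computation. The function
$\langle T,a\rangle$ is the normal part of $|x|^2a-\langle x,a\rangle x$, which
is a conformal gradient field on each sphere about the origin. Summing second
variations over such fields goes back to Simons \cite{Simons} and
Lawson--Simons \cite{LS}, and the factor $m-2$ is familiar from Xin's theorem on
harmonic maps \cite{Xin}. Related families of test functions appear in
volume-constrained problems in \cite{WX,Viana,Kalaj}. In \cite{Kalaj} the
family is made admissible by choosing a center, whereas here the center is
fixed by the density.

Section \ref{sec:prelim} fixes notation and records the equations satisfied by
$x$ and $\nu$. Section \ref{sec:proof} contains the proof of Theorem
\ref{thm:main}. Appendix \ref{app} shows that the same computation is valid on
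the boundary of a local minimizer.

\section{Preliminaries on hypersurfaces in the anti-Gaussian space}
\label{sec:prelim}

From now on $m\ge2$, $\phi=-|x|^2/4$ and $d\sigma_\phi=e^{|x|^2/4}d\sigma$.
Consider an immersion $x:\Sigma^m\to\R^{m+1}$ of a closed manifold, with unit
normal $\nu$. We write
\[
AX=\overline\nabla_X\nu,\qquad H=\operatorname{tr}A,\qquad
u=\langle x,\nu\rangle,\qquad x^\top=x-u\nu,
\]
so that $\nabla|x|^2=2x^\top$ and $\nabla u=Ax^\top$. We assume throughout that
the weighted mean curvature $H+\frac12u$ equals a constant $\lambda$.

The operators
\[
\Delta_\phi f=\Delta f+\tfrac12\langle x^\top,\nabla f\rangle,
\qquad
L_\phi f=\Delta_\phi f+\bigl(|A|^2-\tfrac12\bigr)f
\]
satisfy
\begin{gather}
L_\phi(fg)=fL_\phi g+g\Delta_\phi f+2\langle\nabla f,\nabla g\rangle,
\label{eq:product}\\
\int_\Sigma g\,\Delta_\phi f\ds
=-\int_\Sigma\langle\nabla f,\nabla g\rangle\ds .
\label{eq:parts}
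\end{gather}
In particular the Jacobi operator $L_\phi$ is symmetric. Its index form is
\[
Q(f,g)=\int_\Sigma\Bigl(\langle\nabla f,\nabla g\rangle
-\bigl(|A|^2-\tfrac12\bigr)fg\Bigr)\ds=-\int_\Sigma fL_\phi g\ds .
\]
By the second variation formula \cite{RCBM,MR}, $\Sigma$ is stable if and only
if, for smooth $\psi$,
\begin{equation}\label{eq:stable}
\int_\Sigma\psi\ds=0\quad\Longrightarrow\quad Q(\psi,\psi)\ge0 .
\end{equation}
Operators act on $\R^{m+1}$-valued functions componentwise, and for such
functions we put $Q(Y,Z)=\sum_jQ(Y_j,Z_j)$.

The next formulas are well known; compare \cite{AC,MR}.

\begin{lemma}[Position and normal]\label{lem:basic}
We have
\begin{align}
\Delta_\phi x&=\tfrac12x-\lambda\nu,
&\Delta_\phi\nu&=-|A|^2\nu,\label{eq:Delta}\\
L_\phi(x-2\lambda\nu)&=|A|^2x,
&L_\phi\nu&=-\tfrac12\nu,\label{eq:L}
\end{align}
and
\begin{equation}\label{eq:radius}
\tfrac12\Delta_\phi|x|^2=m+\tfrac12|x|^2-\lambda u .
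\end{equation}
\end{lemma}

\begin{proof}
Every hypersurface satisfies $\Delta x=-H\nu$ and, by the Codazzi equation,
$\Delta\nu=\nabla H-|A|^2\nu$. The first-order term of $\Delta_\phi$ adds
$\frac12(x-u\nu)$ to the first and $\frac12\nabla u$ to the second. Since
$H+\frac12u=\lambda$, this gives \eqref{eq:Delta}. Hence
$L_\phi\nu=-\frac12\nu$ and $L_\phi x=|A|^2x-\lambda\nu$, which gives
\eqref{eq:L}. Finally,
$\frac12\Delta_\phi|x|^2=m+\langle x,\Delta_\phi x\rangle$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin by trading the mean-zero condition for orthogonality to $|A|^2$.

\begin{proposition}\label{prop:stability}
If $\Sigma$ is stable and $\int_\Sigma|A|^2f\ds=0$, then $Q(f,f)\ge0$.
\end{proposition}

\begin{proof}
Let $\bar f$ be the weighted mean of $f$. The hypothesis gives
$Q(f,1)=\frac12\int_\Sigma\bar f\ds$, while
$Q(1,1)=\int_\Sigma(\frac12-|A|^2)\ds$. By \eqref{eq:stable},
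\[
0\le Q(f-\bar f,f-\bar f)
=Q(f,f)-\bar f^{\,2}\int_\Sigma\bigl(|A|^2+\tfrac12\bigr)\ds .\qedhere
\]
\end{proof}

Now set
\begin{equation}\label{eq:T}
T=|x|^2\nu-ux=|x^\top|^2\nu-ux^\top .
\end{equation}
The key point is that the components of $T$ and $\nu$ satisfy this condition.

\begin{proposition}\label{prop:orthogonal}
We have $\int_\Sigma|A|^2\nu\ds=0$ and $\int_\Sigma|A|^2T\ds=0$.
\end{proposition}

\begin{proof}
For the first identity, integrate $\Delta_\phi\nu=-|A|^2\nu$. For the second,
let $e_1,\dots,e_{m+1}$ be the standard basis. By \eqref{eq:product} and Lemma
\ref{lem:basic},
\[
L_\phi(x_i\nu_j)=-\lambda\nu_i\nu_j+2\langle Ae_i^\top,e_j^\top\rangle .
\]
This is symmetric in $i$ and $j$, so $\omega_{ij}=x_i\nu_j-x_j\nu_i$ satisfies
$L_\phi\omega_{ij}=0$. Since $T_j=\sum_ix_i\omega_{ij}$, equation \eqref{eq:L}
and the symmetry of $L_\phi$ give
\[
\int_\Sigma|A|^2T_j\ds
=\sum_i\int_\Sigma\omega_{ij}\,L_\phi(x_i-2\lambda\nu_i)\ds=0 .\qedhere
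\]
\end{proof}

\begin{proposition}\label{prop:trace}
We have $Q(T,T)=-(m-2)\int_\Sigma|x^\top|^2\ds$.
\end{proposition}

\begin{proof}
By \eqref{eq:product} and Lemma \ref{lem:basic},
\begin{align*}
L_\phi(|x|^2\nu)&=\bigl(\Delta_\phi|x|^2-\tfrac12|x|^2\bigr)\nu+4Ax^\top,\\
L_\phi(ux)&=\bigl(L_\phi u+\tfrac12u\bigr)x-\lambda u\nu+2Ax^\top .
\end{align*}
Subtract, and take the inner product with $T$. The multiple of $x$ drops out
because $\langle T,x\rangle=0$. Using \eqref{eq:radius} and \eqref{eq:T}, we
are left with
\[
\langle T,L_\phi T\rangle
=|x^\top|^2\bigl(m+\tfrac12\Delta_\phi|x|^2\bigr)
-2u\langle Ax^\top,x^\top\rangle .
\]
Since $|x^\top|^2=|x|^2-u^2$, formula \eqref{eq:parts} gives
\[
\int_\Sigma\tfrac12|x^\top|^2\Delta_\phi|x|^2\ds
=\int_\Sigma\bigl(-2|x^\top|^2+2u\langle Ax^\top,x^\top\rangle\bigr)\ds .
\]
The curvature terms cancel, and
$\int_\Sigma\langle T,L_\phi T\rangle\ds=(m-2)\int_\Sigma|x^\top|^2\ds$.
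\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s\ge0$ be the weighted mean of $|x^\top|^2$. Since
$L_\phi\nu=-\frac12\nu$ and $\langle T,\nu\rangle=|x^\top|^2$,
\[
Q(T,\nu)=\tfrac s2\Area_\phi(\Sigma),
\qquad
Q(\nu,\nu)=\tfrac12\Area_\phi(\Sigma),
\]
where $\Area_\phi(\Sigma)=\int_\Sigma d\sigma_\phi$. By Proposition
\ref{prop:orthogonal}, we may apply Proposition \ref{prop:stability} to each
component of $T-s\nu$. Summing and using Proposition \ref{prop:trace}, we get
\[
0\le Q(T-s\nu,T-s\nu)
=-\Bigl((m-2)s+\frac{s^2}{2}\Bigr)\Area_\phi(\Sigma).
\]
As $m\ge2$, this forces $s=0$, that is, $x^\top\equiv0$. Because $\Sigma$ is
connected, $|x|$ is a constant $R>0$. The immersion is then a local
diffeomorphism from a closed manifold to the sphere $\{|x|=R\}$, hence a
covering. That sphere is simply connected, so $x$ is a diffeomorphism onto it.

Now let $E$ be a local minimizer, and let $\Sigma=\partial^*E$ with outer normal
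$\nu$. The derivation of $x^\top\equiv0$ did not use connectedness. Apart from
pointwise identities, it used only \eqref{eq:parts} and \eqref{eq:stable}, and
only for polynomials in the components of $x$ and $\nu$. By Lemma
\ref{lem:localmin} it therefore applies to $\Sigma$, and again $x^\top\equiv0$.

Thus $|x|$ is locally constant on $\Sigma$, and \eqref{eq:radius} gives
$\lambda u>0$. So $\nu=\operatorname{sgn}(\lambda)\,x/|x|$ on all of $\Sigma$.
Since $D\chi_E=-\nu\,\mathcal H^m|_\Sigma$, the angular derivatives of $\chi_E$
vanish and its radial derivative has one sign. Hence $\chi_E$ agrees almost
everywhere with a monotone function of $|x|$. As $0<V_\phi(E)<\infty$, the set
$E$ is a ball centered at the origin, up to a null set.
\end{proof}

\appendix
\section{Compactness and cutoffs for local minimizers}\label{app}

Let $E$ be a local minimizer, $\Sigma=\partial^*E$ and
$\mathcal S=\overline\Sigma\setminus\Sigma$. We use the following standard
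facts; see \cite{Tamanini,Morgan,RCBM,SZ}.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1}
$\Sigma$ is a smooth embedded hypersurface. The set $\mathcal S$ is closed, is
empty if $m\le6$, and otherwise has Hausdorff dimension at most $m-7$. Also,
$\mathcal H^m(\Sigma\cap B_r(p))\le Cr^m$ for small $r$, locally uniformly in
$p$.

\item\label{R2}
There is $\lambda\in\R$ such that, for all
$X\in C_c^\infty(\R^{m+1};\R^{m+1})$,
\[
\int_\Sigma\Bigl(\operatorname{div}_\Sigma X+\tfrac12\langle x,X\rangle
-\lambda\langle X,\nu\rangle\Bigr)\ds=0 .
\]
In particular $H+\frac12u=\lambda$ on all of $\Sigma$. Moreover,
\eqref{eq:stable} holds for Lipschitz functions with compact support in
$\Sigma$.
\end{enumerate}

These facts are often stated for global minimizers, but they need only small
perturbations of $E$. This is clear for \ref{R2}, which consists of the first
and second variations. For \ref{R1}, suppose $E\triangle E'\Subset B_r(p)$, with
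$p$ in a compact set and $r$ small. Restore the volume of $E'$ away from
$B_r(p)$ by flowing along one of two fixed vector fields with disjoint compact
supports. This gives $P_\phi(E)\le P_\phi(E')+Cr^{m+1}$, and the choice
$E'=E\setminus B_{r/2}(p)$ yields the area bound. Since the density varies by
$O(r)$ on $B_r(p)$, the Euclidean perimeter then satisfies
$P(E;B_r(p))\le P(E';B_r(p))+Cr^{m+1}$. Under this condition Tamanini's theorem
\cite{Tamanini} says that $\Sigma$ is a $C^{1,\alpha}$ hypersurface and that
$\mathcal S$ is as stated. Smoothness follows from the first variation and
Schauder theory.

\begin{lemma}\label{lem:localmin}
The hypersurface $\Sigma$ is bounded and $|A|\in L^2(\Sigma)$. Moreover,
\eqref{eq:parts} and \eqref{eq:stable} hold for all polynomials $f,g,\psi$ in
the components of $x$ and $\nu$.
\end{lemma}

\begin{proof}
Write $r=|x|$. Let $h:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with zero
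set $[0,2|\lambda|+1]$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. Put $k(r)=h(r)\zeta(r/R)$ and take $X=k(r)x$ in
\ref{R2}. Since $\frac12r^2\ge\lambda u$ wherever $k\ne0$, and $h'\ge0$,
\begin{align*}
m\int_\Sigma k\ds
&\le\int_\Sigma k\bigl(m+\tfrac12r^2-\lambda u\bigr)\ds\\
&=-\int_\Sigma k'(r)\frac{|x^\top|^2}{r}\ds
\le C\int_{\Sigma\setminus B_R(0)}d\sigma_\phi .
\end{align*}
The last integral tends to $0$ as $R\to\infty$, because $P_\phi(E)<\infty$.
Hence $h(r)=0$ on $\Sigma$, and $\Sigma$ is bounded.

If $\mathcal S$ is empty, then $\Sigma$ is compact and we are done. Otherwise
$m\ge7$, and $\mathcal S$ is compact with $\mathcal H^{m-2}(\mathcal S)=0$.
Cover it by finitely many balls $B_{r_i}(p_i)$ with $p_i\in\mathcal S$ and
$\sum_ir_i^{m-2}<\varepsilon$, and put
\[
\eta_\varepsilon=\min_i\,\min\bigl\{1,\ (|x-p_i|/r_i-1)_+\bigr\}.
\]
This Lipschitz function has compact support in $\Sigma$ and tends to $1$
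pointwise as $\varepsilon\to0$. The area bound in \ref{R1} gives
$\int_\Sigma|\nabla\eta_\varepsilon|^2\ds\le C\varepsilon$.

Fix $\beta\in C_c^\infty(\Sigma)$ with $\int_\Sigma\beta\ds=1$, and let $\psi$ be
smooth and bounded with $\nabla\psi\in L^2$. By \ref{R2}, the function
$w=\eta_\varepsilon\psi-\beta\int_\Sigma\eta_\varepsilon\psi\ds$ satisfies
\[
\int_\Sigma|A|^2w^2\ds\le\int_\Sigma\bigl(|\nabla w|^2+\tfrac12w^2\bigr)\ds .
\]
As $\varepsilon\to0$, it converges pointwise and in $W^{1,2}$ to
$\psi-\beta\int_\Sigma\psi\ds$. By Fatou's lemma, the limit satisfies the same
inequality. Taking $\psi=1$ gives $|A|\in L^2$, and taking $\psi$ of mean zero
gives \eqref{eq:stable}.

Finally, a polynomial $f$ in $x$ and $\nu$ is bounded, and by \eqref{eq:Delta}
it satisfies
\[
|\nabla f|\le C(1+|A|)\in L^2,
\qquad
|\Delta_\phi f|\le C(1+|A|^2)\in L^1 .
\]
So the previous paragraph applies to polynomials. To obtain \eqref{eq:parts},
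apply it with the compactly supported function $\eta_\varepsilon g$ in place of
$g$, and let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
S. Ancari and X. Cheng,
\emph{Some rigidity properties for $\lambda$-self-expanders},
Nonlinear Anal. \textbf{230} (2023), 113230.

\bibitem{BXAlex}
J. Bai and C. Xia,
\emph{An Alexandrov-type theorem in warped product manifolds with radial
density}, arXiv:2608.08548.

\bibitem{BX}
J. Bai and C. Xia,
\emph{Stable constant weighted mean curvature hypersurfaces in anti-Gaussian
space}, arXiv:2608.22225.

\bibitem{BdC}
J. L. Barbosa and M. do Carmo,
\emph{Stability of hypersurfaces with constant mean curvature},
Math. Z. \textbf{185} (1984), 339--353.

\bibitem{Borell}
C. Borell,
\emph{The Brunn--Minkowski inequality in Gauss space},
Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{Chambers}
G. R. Chambers,
\emph{Proof of the log-convex density conjecture},
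J. Eur. Math. Soc. \textbf{21} (2019), 2301--2332.

\bibitem{JS}
F. Johne and L. Silini,
\emph{Alexandrov theorem for constant weighted mean curvature surfaces},
arXiv:2608.05119.

\bibitem{Kalaj}
D. Kalaj,
\emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact
type}, arXiv:2607.20055.

\bibitem{LS}
H. B. Lawson and J. Simons,
\emph{On stable currents and their application to global problems in real and
complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem{MR}
M. McGonagle and J. Ross,
\emph{The hyperplane is the only stable, smooth solution to the isoperimetric
problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015), 277--296.

\bibitem{Morgan}
F. Morgan,
\emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds},
Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{Qi}
M. Qi,
\emph{Examples of topological sphere $\lambda$-self-expander},
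arXiv:2610.10634.

\bibitem{Rosales}
C. Rosales,
\emph{Isoperimetric and stable sets for log-concave perturbations of Gaussian
measures}, Anal. Geom. Metr. Spaces \textbf{2} (2014), 328--358.

\bibitem{RCBM}
C. Rosales, A. Ca\~nete, V. Bayle and F. Morgan,
\emph{On the isoperimetric problem in Euclidean space with density},
Calc. Var. Partial Differential Equations \textbf{31} (2008), 27--46.

\bibitem{Simons}
J. Simons,
\emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{SZ}
P. Sternberg and K. Zumbrun,
\emph{A Poincar\'e inequality with applications to volume-constrained
area-minimizing surfaces}, J. Reine Angew. Math. \textbf{503} (1998), 63--85.

\bibitem{ST}
V. N. Sudakov and B. S. Tsirel'son,
\emph{Extremal properties of half-spaces for spherically invariant measures},
J. Soviet Math. \textbf{9} (1978), 9--18.

\bibitem{Tamanini}
I. Tamanini,
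\emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$},
Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce \textbf{1}
(1984), 1--92.

\bibitem{Viana}
C. Viana,
\emph{Isoperimetry and volume preserving stability in real projective spaces},
arXiv:1907.09445.

\bibitem{WX}
G. Wang and C. Xia,
\emph{Uniqueness of stable capillary hypersurfaces in a ball},
Math. Ann. \textbf{374} (2019), 1845--1882.

\bibitem{Xin}
Y. L. Xin,
\emph{Some results on stable harmonic maps},
Duke Math. J. \textbf{47} (1980), 609--613.

\end{thebibliography}

\end{document}
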